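# Muckenhoupt's theorem for the Ornstein–Uhlenbeck operator and the harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension and for every $1<p<\infty$, we determine all weights for which the Ornstein–Uhlenbeck maximal operator is bounded on weighted $L^p$. After the usual conjugation, they are exactly the products $w_0e^{p\psi}$, where $w_0$ is a classical $A_p$ weight and $|\nabla\psi(x)|\le\theta|x|$ for some $\theta<1$. The same class is necessary and sufficient for the heat maximal operator and the Riesz transform of $-\Delta+|x|^2$, and for the Gaussian Riesz transforms together with their adjoints. We also prove Bailey's conjecture on weights for Schrödinger operators with reverse Hölder potentials.

## 1. Introduction

Fix $1<p<\infty$. A *weight* is a locally integrable, a.e. positive function $w$ on $\mathbb R^n$. We write $\sigma=w^{1-p'}$, $L^p(w)=L^p(w\,dx)$, and $\langle f\rangle_E$ for the Lebesgue average of $f$ over $E$. An operator is *bounded* on $L^p(w)$ if the norm inequality holds for all bounded, compactly supported functions.

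The Hardy–Littlewood maximal operator $M$ is bounded on $L^p(w)$ exactly when $w\in A_p$ [Mu], that is, when
$$[w]_B:=\langle w\rangle_B^{1/p}\langle\sigma\rangle_B^{1/p'}$$
is bounded over all balls $B$. Calderón–Zygmund operators are bounded for these weights [CF].

We solve the corresponding characterization problem for
$$\mathcal O=-\Delta+2x\cdot\nabla\ \text{ on }L^2(\gamma),\quad d\gamma=e^{-|x|^2}dx,\qquad\text{and}\qquad H=-\Delta+|x|^2\ \text{ on }L^2(dx).$$
For an operator $L$, put $\mathcal M_Lf=\sup_{t>0}e^{-tL}|f|$.

### Previous results

Harboure, Torrea and Viviani [HTV] characterized the weights $v$ for which $\mathcal M_{\mathcal O}$ maps $L^p(v\,d\gamma)$ into $L^p(u\,d\gamma)$ for *some* weight $u$.

For the one-weight problem, the best result I know is that of Kriegler and Moukambi [KM] (September 2026). They characterize the weights for the local part of $\mathcal M_{\mathcal O}$. They also prove that the full operator is bounded on $L^p(we^{-p|x|^2/2})$ if $w$ satisfies the $A_p$ condition on cubes of side up to about $(1+|x|)^{-\alpha}$, for some $\alpha\in[0,1)$. They point out that their condition is only sufficient.

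For $H$, sufficient conditions were given by Stempak and Torrea [ST], by Bongioanni, Harboure and Salinas [BHS], and by Bailey [B1, B2]. Bailey also proved necessary conditions, which were not shown to match the sufficient ones.

### New results

Let $\rho(x)=(1+|x|)^{-1}$ and $B_x=B(x,\rho(x))$. Call $w$ *locally $A_p$* if $[w]_{B(x,r)}$ is bounded over all $x$ and all $r\le\rho(x)$. Put
$$d(x,y)=\begin{cases}\frac12|x-y|\,|x+y|,& x\cdot y\ge0,\\[2pt] \frac12(|x|^2+|y|^2),& x\cdot y<0.\end{cases}\tag{1}$$

**Theorem A.** *Let $n\ge1$, let $w$ be a weight, and put $W=we^{-p|x|^2/2}$. The following are equivalent.*

- **(a)** *$w$ is locally $A_p$, and there are $\theta\in(0,1)$ and $C$ such that*
$$\langle w\rangle_{B_x}^{1/p}\langle\sigma\rangle_{B_y}^{1/p'}\le Ce^{\theta d(x,y)}\qquad(x,y\in\mathbb R^n).$$
- **(b)** *$w=w_0e^{p\psi}$, where $w_0\in A_p$, $\psi$ is locally Lipschitz, and $|\nabla\psi(x)|\le\theta|x|$ a.e. for some $\theta\in(0,1)$.*
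- **(c)** *$\mathcal M_{\mathcal O}$ is bounded on $L^p(W)$.*
- **(d)** *The Gaussian Riesz transforms $\partial_j\mathcal O^{-1/2}$, $1\le j\le n$, and their $L^2(\gamma)$-adjoints are bounded on $L^p(W)$.*
- **(e)** *$\mathcal M_H$ is bounded on $L^p(w)$.*
- **(f)** *$\nabla H^{-1/2}$ is bounded on $L^p(w)$.*

As usual, $\mathcal O^{-1/2}$ is zero on constants. In terms of $W$ alone, the theorem says:

> $\mathcal M_{\mathcal O}$ is bounded on $L^p(W)$ if and only if $W=w_0e^{-p\varphi}$ with $w_0\in A_p$ and $|\nabla\varphi(x)-x|\le\theta|x|$ for some $\theta<1$.

For example, if $W=e^{-Ax\cdot x}$ with $A$ symmetric, boundedness holds exactly when all eigenvalues of $A$ lie in $(0,p)$. Since the $A_p$ condition is open in $p$, boundedness on $L^p(W)$ also implies boundedness on $L^q(W)$ for all $q$ near $p$. The adjoints cannot be omitted from (d); see §6.

Now let $n\ge3$ and $L=-\Delta+V$, where $V\ge0$, $V\not\equiv0$, lies in a reverse Hölder class $RH_q$. This means that $\langle V^q\rangle_B^{1/q}\le C\langle V\rangle_B$ for all balls. Let
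$$\rho_V(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\}.$$
Let $d_V$ be the distance of the metric $|dx|/\rho_V(x)$, with balls $D(x,r)$. Bailey's class $S_{p,c}$ consists of the weights with $\sup_{x,r}e^{-cr}[w]_{D(x,r)}<\infty$.

**Theorem B.** *Let $T=\mathcal M_L$ with $V\in RH_{n/2}$, or $T=\nabla L^{-1/2}$ with $V\in RH_n$. There are $c_1,c_2>0$ such that*
$$S_{p,c_1}\subset\{w:\ T\text{ is bounded on }L^p(w)\}\subset S_{p,c_2}.$$

This proves Conjecture 1.1 of [B2]. Bailey proved the left inclusion for $\nabla L^{-1/2}$. He obtained the other three inclusions for constant $V$ (Riesz transform) or for $V$ bounded above and below (maximal operator).

### Method

The starting point is the method of Betancor, Dalmasso, Quijano and Scotto [BDQS] for Laguerre operators on variable Lebesgue spaces, which builds on [MPS, P]. They treat local parts by Calderón–Zygmund theory. They dominate all global parts by one positive kernel, built from the expression (1) with a factor $1-\varepsilon$ in the exponent. The decay of this kernel absorbs the density of the measure.

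The expression (1) is the Agmon distance of the potential $|x|^2$. The same kernel therefore absorbs $e^{\psi(x)-\psi(y)}$ whenever $\psi$ has Lipschitz constant less than one for this distance, as in the exponential conjugation method of Agmon and Davies. This gives sufficiency.

The main new step, in §5, shows that the $\varepsilon$ of room is *necessary*. An exponential gain is also necessary in Rana's characterization of weights on hyperbolic space [R], where it is obtained by a different argument.

## 2. Kernels

In the variable $\varrho=|x|^2/2$, the metric $|x|^2|dx|^2$ becomes $d\varrho^2+4\varrho^2d\omega^2$, where $d\omega^2$ is the metric of the unit sphere. This is a Euclidean cone with angles doubled. The law of cosines with angle $\min(2\angle(x,y),\pi)$ shows that its distance is (1), also when $n=1$.

Thus $d$ is a geodesic distance. For locally Lipschitz $\psi$, the condition $|\nabla\psi|\le\theta|x|$ a.e. is equivalent to
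$$|\psi(x)-\psi(y)|\le\theta d(x,y).\tag{2}$$
With $r=|x-y|$, we have
$$\tfrac18r(|x|+r)\le d(x,y)\le r(|x|+r).\tag{3}$$
The upper bound comes from the straight segment. The lower bound follows from $d\ge\frac14r\max(r,|x+y|)$ and $2|x|\le r+|x+y|$.

The map $Uf=e^{-|x|^2/2}f$ is unitary from $L^2(\gamma)$ onto $L^2(dx)$, and isometric from $L^p(W)$ onto $L^p(w)$. It conjugates $\mathcal O$ to $H-n$ and $\nabla$ to $\nabla+x$. So we work on $L^p(w)$ throughout, with the operators
$$\mathcal M_H\le\mathcal M_{H-n},\qquad R^H=\nabla H^{-1/2},\qquad R^G=(\nabla+x)(H-n)^{-1/2}.$$

Write $s=\tanh t\in(0,1)$. By Mehler's formula, the kernels of $e^{-t(H-n)}$ and $e^{-tH}$ are
$$m_t=\frac{(1+s)^n}{(4\pi s)^{n/2}}e^{-\Phi},\qquad k_t=e^{-nt}m_t,\qquad \Phi=\frac14\Big(\frac{|x-y|^2}{s}+s|x+y|^2\Big).\tag{4}$$
Minimizing over $0<s\le1$ gives
$$\Phi\ge d(x,y).\tag{5}$$

Both Riesz transforms are contractions on $L^2(dx)$, because $\|\nabla u\|_2^2\le\langle Hu,u\rangle$ and $\|(\nabla+x)u\|_2^2=\langle(H-n)u,u\rangle$. By the spectral theorem, each is the strong limit, as $\epsilon\to0$, of the operators with kernels $\pi^{-1/2}\int_\epsilon^{1/\epsilon}q_t\,t^{-1/2}dt$. Here, respectively,
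$$q_t^H=-\frac12\Big(\frac{x-y}{s}+s(x+y)\Big)k_t,\qquad q_t^G=\frac{1-s}{2}\Big(x+y-\frac{x-y}{s}\Big)m_t.\tag{6}$$

**Lemma 1.** *$R^H$ and $R^G$ are Calderón–Zygmund operators. For both, and for every $\theta'\in(0,1)$,*
$$\int_0^\infty|q_t(x,y)|\,t^{-1/2}dt\le C_{\theta'}|x-y|^{-n}e^{-\theta'd(x,y)}.$$

*Proof.* Both $|x-y|/s$ and $|x+y|$ are at most $2\sqrt{\Phi/s}$, and $1-s\le2e^{-2t}$. Using (5), we get
$$|q_t|+\sqrt s\,|\nabla_{x,y}q_t|\le Ce^{-t}s^{-\frac{n+1}2}(1+\Phi)e^{-\Phi}\le Ce^{-t}s^{-\frac{n+1}2}e^{-c|x-y|^2/s}e^{-\theta'd(x,y)}.$$
Since $s\approx\min(t,1)$, splitting at $t=1$ gives
$$\int_0^\infty e^{-t}s^{-a}e^{-cr^2/s}\,t^{-1/2}dt\le Cr^{1-2a}\qquad(a>\tfrac12).\tag{7}$$
The choice $a=(n+1)/2$ gives the stated bound. The choice $a=(n+2)/2$ gives the gradient bound $C|x-y|^{-n-1}$. ∎

**Lemma 2.** *The off-diagonal kernel $K$ of $R^H$, and that of $R^G-(R^G)^*$ (componentwise adjoint), has the form*
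$$K(x,y)=-(x-y)P(x,y)+O(|x-y|^{\frac12-n}),\qquad P(x,y)\ge c\int_0^1k_t(x,y)\,t^{-3/2}dt.$$

*Proof.* We have $q_t^G(x,y)-q^G_t(y,x)=-(x-y)\frac{1-s}{s}m_t$. This proves the second case, with no error term.

For $R^H$, the first term in (6) gives $P$. The second term is bounded by
$$Ce^{-t}s^{(1-n)/2}e^{-\Phi/2}\le Ce^{-t}s^{-n/2-1/4}e^{-|x-y|^2/(8s)}.$$
Apply (7) with $a=n/2+1/4$. ∎

## 3. Sufficiency: (b) implies (c)–(f)

Let $w=w_0e^{p\psi}$ as in (b), and put $g=e^\psi f$. Then $\|f\|_{L^p(w)}=\|g\|_{L^p(w_0)}$. By (2), (4) and (5),
$$e^{\psi(x)-\psi(y)}m_t(x,y)\le Cs^{-n/2}e^{-(1-\theta)|x-y|^2/(4s)}.$$
Therefore
$$e^\psi\mathcal M_{H-n}f\le CMg.\tag{8}$$
Muckenhoupt's theorem gives (c) and (e).

Let $R$ be $R^H$ or $R^G$, and fix $\theta'\in(\theta,1)$. Write $d=d(x,y)$. We have $|e^{\psi(x)-\psi(y)}-1|\le de^{\theta d}$. Apply Lemma 1 to the truncations in $t$, and pass to the limit along an a.e. convergent subsequence. This gives
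$$|e^{\psi(x)}Rf(x)-Rg(x)|\le C\int\frac{d\,e^{-(\theta'-\theta)d}}{|x-y|^n}\,|g(y)|\,dy.$$
On the annulus $2^{j-1}<|x-y|\le2^j$, (3) gives $d\approx b_j:=2^j(|x|+2^j)$. The right side is therefore at most
$$C\sum_{j\in\mathbb Z}b_je^{-cb_j}\,Mg(x).$$
The sum is bounded uniformly in $x$, since $b_{j+1}\ge2b_j$. Hence $e^\psi|Rf|\le|Rg|+CMg$.

Both $R$ and $M$ are bounded on $L^p(w_0)$, so $R$ is bounded on $L^p(w)$. Finally, $\sigma=w_0^{1-p'}e^{-p'\psi}$ satisfies (b) with exponent $p'$. By duality the adjoints are bounded on $L^p(w)$ too. This proves (d) and (f).

## 4. Factorization: (a) implies (b)

Define the continuous function
$$\psi_0(x)=\tfrac1p\log\langle w\rangle_{B_x}.$$

**Lemma 3.** *Suppose that, for some $\delta\in(0,1]$, $[w]_{B(x,r)}$ is bounded over all $x$ and all $r\le\delta\rho(x)$. Then $w$ is locally $A_p$, and for every $a\ge1$,*
$$\langle w\rangle_{aB_x}\approx_a e^{p\psi_0(x)},\qquad\langle\sigma\rangle_{aB_x}\approx_a e^{-p'\psi_0(x)},\qquad\sup_{y\in aB_x}|\psi_0(y)-\psi_0(x)|\le C_a.\tag{9}$$
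*Moreover, $we^{-p\psi_0}\in A_p$.*

*Proof.* If $y\in aB_x$, then $(1+a)^{-1}\le\rho(y)/\rho(x)\le1+a$. For $G\subset B$, Hölder's inequality gives
$$w(B)\le[w]_B^p\,(|B|/|G|)^p\,w(G),$$
and similarly for $\sigma$ with $p'$ in place of $p$.

Take $G=\delta B_x\cap\delta B_y$. It follows that the averages of $w$ over $\delta B_x$ and $\delta B_y$ are comparable when $|x-y|\le\delta\rho(x)/2$. By chaining, they are comparable for all $y\in aB_x$, with constants depending on $a$. The same holds for $\sigma$.

Now cover $aB_x$ by boundedly many balls $\delta B_y$ and use $1\le[w]_{\delta B_x}\le C$. This gives (9) and the local $A_p$ property.

Put $w_1=we^{-p\psi_0}$ and let $B=B(z,r)$. If $r\le\rho(z)$, then $[w_1]_B\le C$, because $\psi_0$ has bounded oscillation on $B$.

If $r>\rho(z)$, then $\rho\le2r$ on $B$, because $\rho$ is 1-Lipschitz. Vitali's lemma covers $B$ by balls $B_{x_i}$, $x_i\in B$, such that the balls $\frac15B_{x_i}\subset2B$ are disjoint. By (9),
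$$w_1(B)\le C\sum_i|B_{x_i}|\le C|B|.$$
The same bound holds for $w_1^{1-p'}$. So $w_1\in A_p$. ∎

For a locally $A_p$ weight, (9) shows that the inequality in (a) is equivalent to
$$\psi_0(x)-\psi_0(y)\le\theta d(x,y)+C.\tag{10}$$
Assume (a), and use McShane's formula
$$\psi(x)=\inf_y\{\psi_0(y)+\theta d(x,y)\}.$$
Then $\psi_0-C\le\psi\le\psi_0$, and $\psi$ satisfies (2). By Lemma 3, $we^{-p\psi}\in A_p$. This proves (b).

## 5. Necessity: each of (c)–(f) implies (a)

Each hypothesis implies that one of the operators
$$T=\mathcal M_H,\qquad T=R^H,\qquad T=R^G-(R^G)^*$$
is bounded on $L^p(w)$. Fix that operator.

### Step 1. The local condition

Let $B=B(z,r)$ with $r\le\delta\rho(z)$, where $\delta\le1/2$. Let $B'=B+3r\nu$ for a unit vector $\nu$. If $x\in B'$, $y\in B$ and $r^2\le t\le2r^2$, then $\Phi\le C$, so $k_t(x,y)\ge cr^{-n}$. Also $\nu\cdot(x-y)\ge r$.

By Lemma 2, both $-\nu\cdot K(x,y)$ and $\nu\cdot K(y,x)$ are at least $cr^{-n}-Cr^{1/2-n}$. This is at least $c'r^{-n}$ if $\delta$ is small.

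Thus, in all three cases, if $f\ge0$ is supported in one of the two balls, then $|Tf|\ge c|B|^{-1}\int f$ on the other. The choice $f=\chi_{B'}$ gives $w(B)\le Cw(B')$. The choice $f=\min(\sigma,k)\chi_B$, for which $f^pw\le f$, gives
$$w(B')\langle f\rangle_B^p\le C\int f.$$
Letting $k\to\infty$, we get $[w]_B\le C$. So Lemma 3 applies, and it remains to prove (10) with some $\theta<1$.

### Step 2. The slope at infinity is strictly less than one

**Proposition 4.** *There are $\kappa\in(0,1)$ and $C_1$ with the following property. For every $N$ there is $Z$ such that*
$$\psi_0(x)-\psi_0(z)\le\kappa|z|\,|x-z|+C_1\qquad\text{whenever }|z|\ge Z\text{ and }|z|\,|x-z|\le N.$$

The idea is that a function on one cube produces an output of critical size on $\ell$ disjoint cubes at once. For large $\ell$, the weight must fall below the critical rate on one of them.

*Proof.* Fix an integer $\ell\ge2$, to be chosen independently of $N$. Let $\nu$ be a unit vector, and use the coordinates $X(u)=z+u/|z|$. Let $Q$ be an open cube of side $\ell$, centred at $0$, with an edge parallel to $\nu$. Put $Q_j=Q+j\ell\nu$. Below, "$|z|$ large" means $|z|\ge Z(\ell,N)$, uniformly in $\nu$.

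*Kernel bound.* By (4), as $|z|\to\infty$,
$$|z|^{-n}k_{\tau/|z|^2}(X(u),X(v))\longrightarrow(4\pi\tau)^{-n/2}\exp\Big(-\tau-\frac{|u-v|^2}{4\tau}\Big),$$
uniformly for $(\tau,u,v)$ in compact subsets of $(0,\infty)\times\mathbb R^n\times\mathbb R^n$. Completing the square,
$$\tau+\frac{|u-v|^2}{4\tau}=\nu\cdot(u-v)+\frac{|u-v-2\tau\nu|^2}{4\tau}.$$
Consider integers $i,j$ and points $u,v,\tau$ with
$$0\le j\ell\le N,\quad \ell\le i<2\ell,\quad v\in Q_j,\quad u\in Q_{j+i},\quad \tau\in I_i:=[\tfrac{i\ell}2,\tfrac{i\ell}2+\ell].$$
Then both $\tau$ and $\nu\cdot(u-v)$ lie in $[\ell^2/2,2\ell^2]$, and $|u-v-2\tau\nu|\le(\sqrt n+2)\ell$. Hence, for $|z|$ large,
$$k_{\tau/|z|^2}(X(u),X(v))\ge c\,|z|^n\ell^{-n}e^{-\nu\cdot(u-v)},\tag{11}$$
where $c$ depends only on $n$.

For the kernels of Lemma 2, substitute $t=\tau/|z|^2$ and keep only $\tau\in I_i$. Since $|X(u)-X(v)|\ge1/|z|$, we get
$$-\nu\cdot K(X(u),X(v))\ge c\,\ell^2\int_{I_i}k_{\tau/|z|^2}(X(u),X(v))\,\tau^{-3/2}d\tau-C|z|^{n-1/2}.$$
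We have $\ell^2\int_{I_i}\tau^{-3/2}d\tau\approx1$. So $-\nu\cdot K$ also satisfies the lower bound (11) for $|z|$ large.

In all three cases, then, every bounded $f\ge0$ supported in $X(Q_j)$ satisfies
$$|Tf(X(u))|\ge c\,\ell^{-n}\int_{Q_j}e^{-\nu\cdot(u-v)}f(X(v))\,dv\quad\text{for a.e. }u\in\bigcup_{i=\ell}^{2\ell-1}Q_{j+i},\tag{12}$$
with $c$ depending only on $n$.

*Testing.* Put
$$\phi(u)=\tfrac1p\log w(X(u))-\nu\cdot u,\qquad a_j=\langle\phi\rangle_{Q_j}.$$
These averages are finite, since $w$ and $\sigma$ are locally integrable.

Apply the boundedness of $T$ to $f=\min(w^{-1/p},k)\chi_{X(Q_j)}$, for which $\|f\|_{L^p(w)}^p\le|X(Q_j)|$. Use (12) and let $k\to\infty$. The cubes are disjoint and have equal volume, so
$$\sum_{i=\ell}^{2\ell-1}\langle e^{p\phi}\rangle_{Q_{j+i}}\,\langle e^{-\phi}\rangle_{Q_j}^p\le A:=c^{-p}\|T\|^p.$$
By Jensen's inequality,
$$\sum_{i=\ell}^{2\ell-1}e^{p(a_{j+i}-a_j)}\le A.$$
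The constant $A$ does not depend on $\ell$ or $N$. Now fix $\ell\ge\max(2,e^pA)$. The sum has $\ell$ terms, so one of them is at most $e^{-p}$. Thus
$$\text{whenever }0\le j\ell\le N,\text{ there is }i\in[\ell,2\ell)\text{ with }a_{j+i}\le a_j-1.\tag{13}$$

*Iteration.* For $G=X(Q_j)$, Jensen's inequality gives
$$-\tfrac1{p'}\log\langle\sigma\rangle_G\le\big\langle\tfrac1p\log w\big\rangle_G\le\tfrac1p\log\langle w\rangle_G.$$
For $|z|$ large, $\frac12\le|z|\rho\le2$ at all the points involved. So (9) gives
$$|a_j+j\ell-\psi_0(X(j\ell\nu))|\le C_\ell,\tag{14}$$
with $C_\ell$ independent of $N$, $z$ and $\nu$.

Let $0\le r\le N$. Start from $j_0=0$ and apply (13) repeatedly, obtaining $j_0<j_1<\cdots$. Let $m$ be the index with $j_m\ell\le r<j_{m+1}\ell$. Then
$$a_{j_m}\le a_0-m,\qquad r-j_m\ell<2\ell^2,\qquad r<2\ell^2(m+1).$$
By (9) and (14),
$$\psi_0(X(r\nu))-\psi_0(z)\le r-m+C_\ell'\le\Big(1-\frac1{2\ell^2}\Big)r+C_\ell'+1.$$
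This proves the proposition with $\kappa=1-1/(2\ell^2)$. ∎

### Step 3. Chaining along geodesics

Fix $\theta\in(\kappa,1)$. Choose $\Lambda\ge1$ so that $\kappa(\Lambda+1)+C_1\le\theta\Lambda$.

Suppose that $d(x,z)\le\Lambda$. By (3), $|x-z|\le8\Lambda/|z|$. For $|z|$ large we therefore have $x\cdot z>0$, and (1) gives
$$|z|\,|x-z|\le d(x,z)+\tfrac12|x-z|^2\le\Lambda+1.$$
Proposition 4 with $N=\Lambda+1$ now yields $Z$ such that
$$\psi_0(x)-\psi_0(z)\le\theta\Lambda\qquad\text{if }d(x,z)\le\Lambda\text{ and }|z|\ge Z.$$
If $d(x,z)\le\Lambda$ and $|z|<Z$, the same difference is at most a constant $C_2\ge0$, by continuity.

Given $x$ and $y$, choose points $y=z_0,z_1,\dots,z_m=x$ along a minimizing geodesic. Take consecutive distances equal to $\Lambda$, except that the last may be smaller. Then $m\le d(x,y)/\Lambda+1$.

The ball $\{|z|<Z\}$ has $d$-diameter at most $Z^2$. So it contains at most $Z^2/\Lambda+1$ of the points $z_0,\dots,z_{m-1}$. Summing the increments gives
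$$\psi_0(x)-\psi_0(y)\le\theta d(x,y)+\theta\Lambda+C_2(Z^2/\Lambda+1).$$
This is (10), and Theorem A is proved. ∎

## 6. Two remarks

**The adjoints in (d) are needed.** Take $n=1$, $p=2$ and $W=1$. Then $w=e^{x^2}$, which violates (a) with $y=0$. Nevertheless, $\partial\mathcal O^{-1/2}$ is bounded on $L^2(dx)$.

Indeed, the Fourier transform of $\partial e^{-t\mathcal O}f$ at $\xi$ is $i\eta\,e^{-(\eta^2-\xi^2)/4}\hat f(\eta)$, where $\eta=e^{2t}\xi$. On the positive frequency half-line, every truncation in $t$ of $\partial\mathcal O^{-1/2}$ therefore has kernel bounded by a constant times
$$\frac{e^{-(\eta^2-\xi^2)/4}}{\sqrt{\log(\eta/\xi)}}\le\sqrt{\frac{\eta}{\eta-\xi}}\;e^{-\eta(\eta-\xi)/4},\qquad0<\xi<\eta.$$
The right side has bounded integrals in each variable, so Schur's test applies. The negative half-line is symmetric. We do not characterize the larger class of weights for $\nabla\mathcal O^{-1/2}$ alone.

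**Variable exponents.** The hypothesis $|p(x)-p_\infty|\le C|x|^{-2}$, used for $\mathcal M_{\mathcal O}$ in [MPU] and for its Laguerre analogue in [BDQS], is not necessary for $\mathcal M_{\mathcal O}$.

Take $p(x)=2+1/\log(e+|x|)$ and $\psi=(\frac12-\frac1{p(x)})|x|^2$. Then $|\nabla\psi|\le\frac7{12}|x|$ and $\|f\|_{L^{p(\cdot)}(\gamma)}=\|e^\psi Uf\|_{L^{p(\cdot)}(dx)}$. This exponent is log-Hölder continuous, so $M$ is bounded on $L^{p(\cdot)}(dx)$ [CFN]. By (8), $\mathcal M_{\mathcal O}$ is bounded on $L^{p(\cdot)}(\gamma)$.

## 7. Proof of Theorem B

In this section $\rho=\rho_V$ and $d=d_V$. The balls $B_x$ and the term "locally $A_p$" refer to this $\rho$. The heat kernel $h_t$ of $L$ satisfies $0\le h_t\le(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}$. The fundamental solution is $\Gamma=\int_0^\infty h_t\,dt$.

We use the following known facts. The exponent $N$ may change from line to line.

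**(F1)** ([S1, §1], [B2, §2].) We have $\int_{B_x}V=\rho(x)^{n-2}$. If $y\in aB_x$, then $\rho(y)\approx_a\rho(x)$ and $d(x,y)\le C_a$. For all $x,y$,
$$\frac{\rho(x)}{\rho(y)}+\frac{\rho(y)}{\rho(x)}+\frac{|x-y|}{\rho(x)}\le C(1+d(x,y))^N.$$
For $r\le1$, $C^{-1}rB_x\subset D(x,r)\subset CrB_x$.

**(F2)** ([B2, §2].) There is a cover of $\mathbb R^n$ by balls $B_j=B_{x_j}$ with $\sum_j\chi_{aB_j}\le Ca^N$ for all $a\ge1$. With (F1), this gives $\#\{j:d(x,x_j)\le r\}\le C(1+r)^N$.

**(F3)** ([S2].) There are $b,\varepsilon>0$ with
$$C^{-1}e^{-bd(x,y)}\le|x-y|^{n-2}\Gamma(x,y)\le Ce^{-\varepsilon d(x,y)}.$$

**(F4)** ([BHS].) If $w$ is locally $A_p$, then $[w]_{B(x,r)}\le C_a$ for $r\le a\rho(x)$. Also $M_{\rm loc}f(x)=\sup_{r\le\rho(x)}\langle|f|\rangle_{B(x,r)}$ is bounded on $L^p(w)$.

**(F5)** ([B2, Theorem 1.1, §3, §7].) Weights in $S_{p,c}$ are locally $A_p$. If $V\in RH_n$, there is $c_1>0$ such that $\nabla L^{-1/2}$ is bounded on $L^p(w)$ for all $w\in S_{p,c_1}$. For such $V$, boundedness of $\nabla L^{-1/2}$ on $L^p(w)$ forces $w$ to be locally $A_p$.

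### Reduction to two balls

For $c>0$, say that $w$ satisfies $(\mathrm B_c)$ if it is locally $A_p$ and
$$\langle w\rangle_{B_x}^{1/p}\langle\sigma\rangle_{B_y}^{1/p'}\le Ce^{cd(x,y)}\qquad\text{for all }x,y.$$
We claim that
$$w\in S_{p,c}\ \Longrightarrow\ (\mathrm B_{2c}),\qquad\qquad(\mathrm B_c)\ \Longrightarrow\ w\in S_{p,3c}.\tag{15}$$

For the first implication, $B_x\cup B_y$ lies in $D=D(x,d(x,y)+C)$. By (F1), $|D|\le C(1+d(x,y))^N\min(|B_x|,|B_y|)$. The polynomial factor is absorbed by $e^{cd(x,y)}$.

For the second, let $D=D(z,r)$. If $r\le1$, use (F1) and (F4). If $r>1$, then $D$ meets at most $Cr^N$ of the balls $B_j$. Each of these has $d(x_j,z)\le r+C$ and $|B_j|\le Cr^N|D|$. Hence $[w]_D\le Cr^{2N}e^{2cr}\le Ce^{3cr}$.

### Sufficiency for $\mathcal M_L$

Let $y\notin B_x$. Extend $(t,x')\mapsto h_t(x',y)$ by zero to $t\le0$. By the Gaussian bound, this is a bounded nonnegative subsolution of the heat equation on $\mathbb R\times\frac12B_x$. The parabolic mean value inequality and (F3) give, for all $t>0$,
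$$h_t(x,y)\le C\rho(x)^{-n-2}\int_{\frac12B_x}\Gamma(x',y)\,dx'\le C\rho(x)^{-n}e^{-\varepsilon d(x,y)}.$$
Using the Gaussian bound for $y\in B_x$, we obtain
$$\mathcal M_Lf\le CM_{\rm loc}f+CGf,\qquad Gf(x)=\rho(x)^{-n}\int e^{-\varepsilon d(x,y)}|f(y)|\,dy.$$

Let $w\in S_{p,\varepsilon/4}$, so that $(\mathrm B_{\varepsilon/2})$ holds. Write $d_{ij}=d(x_i,x_j)$. Hölder's inequality and (F1) give
$$\|\chi_{B_i}Gf\|_{L^p(w)}\le C\sum_je^{-\varepsilon d_{ij}}\frac{w(B_i)^{1/p}\sigma(B_j)^{1/p'}}{|B_i|}\|\chi_{B_j}f\|_{L^p(w)}\le C\sum_je^{-\varepsilon d_{ij}/4}\|\chi_{B_j}f\|_{L^p(w)}.$$
By (F2) and Schur's test, $G$ is bounded on $L^p(w)$. By (F4), so is $\mathcal M_L$. Together with (F5), this proves both left inclusions.

### Necessity

Suppose that $\Gamma\ge\lambda^{2-n}$ on a product of balls $B\times B'$. Since $h_t\le Ct^{-n/2}$, there is $C_0=C_0(n)$ such that $\int_0^{C_0\lambda^2}h_t\,dt\ge\frac12\lambda^{2-n}$ there. So every bounded $f\ge0$ supported in $B'$ satisfies
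$$\mathcal M_Lf\ge c\lambda^{-n}\int f\quad\text{and}\quad L^{-1/2}f\ge c\lambda^{1-n}\int f\qquad\text{on }B.\tag{16}$$

For $B=B'=B(z,r)$ with $r\le\rho(z)$, (F1) and (F3) allow $\lambda=Cr$. Testing on $\min(\sigma,k)\chi_B$ shows that boundedness of $\mathcal M_L$ forces $w$ to be locally $A_p$. For $\nabla L^{-1/2}$ this is part of (F5).

It remains to prove a two-ball inequality whose exponent does not depend on $w$. If $2B_x$ meets $B_y$, it follows from (F1) and (F4). So assume these balls are disjoint, and write $d=d(x,y)$. By (F1) and (F3), (16) holds for $B=B_x$ and $B'=B_y$ with $\lambda=C\rho(x)e^{2bd}$.

We claim that, for both operators $T$ and all bounded $f\ge0$ supported in $B_y$,
$$\int_{2B_x}|Tf|\ge ce^{-2nbd}\int f.\tag{17}$$
For $\mathcal M_L$ this is immediate from (16).

For the Riesz transform, put $u=L^{-1/2}f$. Then $0\le u\le(-\Delta)^{-1/2}f$, which lies in $L^2$ because $n\ge3$. By the spectral theorem, $u$ lies in the form domain of $L$ and $L^{1/2}u=f$.

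Choose $0\le\eta\in C_c^\infty(2B_x)$ with $\eta=1$ on $B_x$ and $|\nabla\eta|\le C/\rho(x)$. We have $f\eta=0$, and $e^{-t\sqrt L}$ preserves positivity. Therefore
$$\int(\nabla u\cdot\nabla\eta+Vu\eta)=\int f\,L^{1/2}\eta=\lim_{t\downarrow0}\frac1t\int f\,(\eta-e^{-t\sqrt L}\eta)\le0.$$
By (F1) and (16),
$$\int_{2B_x}|\nabla u|\ge c\rho(x)\int_{B_x}Vu\ge c\rho(x)^{n-1}\lambda^{1-n}\int f,$$
which proves (17).

Finally, take $f=\min(\sigma,k)\chi_{B_y}$ in (17). By Hölder's inequality and the boundedness of $T$, the left side is at most $C(\int f)^{1/p}\sigma(2B_x)^{1/p'}$. Letting $k\to\infty$ gives
$$\sigma(B_y)^{1/p'}\le Ce^{2nbd}\sigma(2B_x)^{1/p'}.$$
Using $[w]_{2B_x}\le C$ and (F1), we conclude that
$$\langle w\rangle_{B_x}^{1/p}\langle\sigma\rangle_{B_y}^{1/p'}\le Ce^{2nbd}\big(|B_x|/|B_y|\big)^{1/p'}\le Ce^{3nbd}.$$
By (15), $w\in S_{p,9nb}$. This proves Theorem B. ∎
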